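\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide,mdframed,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\begin{center}
{\Large\bf The Veneziano amplitude in AdS$_5\times$S$^3$ at all orders in $\alpha'$:\\[4pt] level splitting from a Baxter equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study tree-level string corrections to half-BPS four-point functions in the $4d$ $\mathcal N=2$ SCFT with flavour group $SO(8)$. Our starting point is the 8-dimensional effective action conjectured by Glew and Santagata, who evaluated it through order $\alpha'^5$. We first give a generating function for the covariantised amplitude, for arbitrary Kaluza-Klein modes and at all orders in $\alpha'$. We then determine the leading string correction to every double-trace anomalous dimension, which is independent of all curvature ambiguities. The operators left degenerate by the hidden conformal symmetry are labelled by polynomial solutions of the Baxter equation of a four-site spin chain, and the correction is a finite hypergeometric sum of the Baxter polynomial. This gives the characteristic polynomial of the level splitting for arbitrary degree. At fixed values of the other quantum numbers, the degeneracy is completely lifted for all but finitely many twists. The derivation also covers AdS$_5\times$S$^5$, where it reproduces the known quadratic polynomial and proves the AdS$\leftrightarrow$S symmetry in general.
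\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

Tree-level holographic correlators in AdS$_5\times$S$^5$ and AdS$_5\times$S$^3$ are governed, in the field-theory limit, by a hidden conformal symmetry in ten and eight dimensions respectively \cite{CHT,ABFZ}. String corrections break this symmetry but appear to retain a higher-dimensional description. Abl, Heslop and Lipstein proposed that in AdS$_5\times$S$^5$ they come from quartic vertices of a single scalar on the product space \cite{AHL}. Glew and Santagata made the corresponding proposal for supergluons in AdS$_5\times$S$^3$ \cite{GS}. They computed all Kaluza-Klein correlators through order $\alpha'^5$, up to curvature ambiguities.

Localisation and a world-sheet ansatz have since fixed two curvature corrections to the lowest correlator \cite{BCF,ACHZ,AH}, and the first one for arbitrary charges \cite{Wang}. The flat-space limit of AdS$\times$S Witten diagrams has also been revisited \cite{Eden}. Here we address two questions raised in \cite{GS} which concern finite curvature and all orders in $\alpha'$. One is the form of the covariantised amplitude. The other, which is our main subject, concerns the double-trace spectrum.

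In the field-theory limit, double-trace operators with given quantum numbers have anomalous dimensions which depend only on a higher-dimensional spin $n$ \cite{ADHP,CHT,DGS}. Operators with the same $n$ therefore remain degenerate, and there can be arbitrarily many of them. String corrections split these levels \cite{DPS} into the roots of a characteristic polynomial. In AdS$_5\times$S$^5$, Aprile, Drummond, Paul and Santagata studied this polynomial using amplitudes bootstrapped through $\alpha'^9$ \cite{ADPS}. They inferred its all-order form in degrees one and two, and observed a symmetry exchanging AdS and S. Paul and Santagata formulated the corresponding selection rule in AdS$_5\times$S$^3$ and unmixed the known low-order correlators \cite{PS}. More recently the hidden Casimir has been used to unmix the supergravity spectrum \cite{multi}. To our knowledge, the characteristic polynomial of arbitrary degree was not known in any background.

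We find that the problem is solved by a Baxter equation. Consider long double-trace multiplets of twist $\tau$, spin $l$, $SU(2)_R\times SU(2)_L$ spins $(\frac b2+a,\frac b2)$ or the reverse, and $8d$ spin $n$. Set $M=n-l-a$ and
\begin{equation}
A(x)=\left(x+\tfrac\tau2+l+1\right)\left(x-\tfrac\tau2+1\right)\left(x+\tfrac b2+a+1\right)\left(x-\tfrac b2\right).
\end{equation}
Each of the degenerate operators corresponds to a different monic polynomial $Q$, of degree $M$ and parity $(-1)^M$, which satisfies
\begin{equation}\label{introbax}
A(x)\big[Q(x+1)-Q(x)\big]+A(-x)\big[Q(x-1)-Q(x)\big]=\big[M(2n+5-M)x^2+\kappa\big]Q(x)
\end{equation}
for some constant $\kappa$. Its anomalous dimension $\eta$ is related to the field-theory value by
\begin{equation}\label{intromain}
\begin{split}
\frac{\eta}{\eta_{\rm YM}}=1&+\mathsf c\,\zeta_{n+2}\,\alpha'^{\,n+2}\,\frac{(n+2)!^2(n+4)!}{(2n+5)!}\\
&\times\sum_{x=\frac b2+a+1}^{\frac\tau2-1}\frac{(-1)^{\frac\tau2-1-x}\,(x+\frac\tau2+l)!\;Q(x)}{(\frac\tau2-1-x)!\,(x-\frac b2-a-1)!\,(x+\frac b2)!}+O(\alpha'^{\,n+3}),
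\end{split}
\end{equation}
where $\mathsf c$ is the rational colour factor \eqref{colour}. This holds for every $n$, and no ambiguity enters it.

Our statements about the scalar theory are derived for AdS$_{\theta_1+1}\times$S$^{\theta_2+1}$. Their application to the SCFT assumes the effective action conjecture of \cite{GS}, in the form \eqref{hyp} below. We do not prove that conjecture, nor do we fix the ambiguities.

Section \ref{sec:gen} sets up the notation, and section \ref{sec:main} gives the covariantised amplitude at all orders. In section \ref{sec:bax} we obtain the Baxter equation from the hidden Casimir, and in section \ref{sec:anom} we show that it diagonalises the string corrections. Section \ref{sec:expl} contains explicit results and checks, and section \ref{sec:conc} some open questions. Two computations are left to appendices.

\section{Generalities}\label{sec:gen}

We take $\theta_1,\theta_2\geq2$ with $\Delta=(\theta_1+\theta_2)/2$ an integer, so that the bulk has dimension $D=2\Delta+2$. For AdS$_5\times$S$^3$ we have $\theta_1=4$, $\theta_2=2$ and $\Delta=3$.

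A bulk point is $\hat Z=(\hat X,\hat Y)$ with $\hat X^2=-1$ and $\hat Y^2=1$. A boundary point is $Z_i=(X_i,Y_i)$ with $X_i^2=Y_i^2=0$. Both lie on the complex null cone $Z^2=X^2+Y^2=0$. We write
\begin{equation}
X_{ij}=-2X_i\cdot X_j,\qquad Y_{ij}=2Y_i\cdot Y_j .
\end{equation}
The generalised bulk-to-boundary propagator is
\begin{equation}\label{prop}
G_i=(-2\hat Z\cdot Z_i)^{-\Delta}=\sum_{k_i\geq0}\frac{(\Delta)_{k_i}}{k_i!}\frac{(2\hat Y\cdot Y_i)^{k_i}}{(-2\hat X\cdot X_i)^{\Delta+k_i}} .
\end{equation}
In the SCFT, level $k_i$ corresponds to the half-BPS operator of charge $p_i=k_i+2$. On this level the two Laplacians take the values
\begin{equation}\label{lap}
\nabla_X^2=\nu_i^2-\tfrac14\theta_1^2,\qquad \nabla_Y^2=\tfrac14\theta_2^2-\nu_i^2,\qquad \nu_i\equiv k_i+\tfrac12\theta_2 .
\end{equation}

The reduced correlators are the functions left after solving the superconformal Ward identities. Their sum over all charges has the generalised Mellin representation \cite{AV,AHL,GS}
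\begin{equation}\label{mellin}
\frac{\pi^{\Delta+1}}{\Gamma(\Delta)^4}\sum_{\{d_{ij}\}}\int\frac{d\delta_{12}\,d\delta_{14}}{(2\pi i)^2}\prod_{i<j}\frac{\Gamma(\delta_{ij})}{d_{ij}!}\frac{Y_{ij}^{d_{ij}}}{X_{ij}^{\delta_{ij}}}\;\mathcal M,
\end{equation}
with $\sum_{j\neq i}d_{ij}=k_i$ and $\sum_{j\neq i}\delta_{ij}=\Delta+k_i$. At tree level $\mathcal M$ is a sum over the colour orderings $(1234)$, $(1243)$ and $(1324)$, each multiplied by its trace. Up to the overall coupling, the field-theory amplitude is \cite{ABFZ,DGS}
\begin{equation}\label{YM}
\mathcal M_{\rm YM}(1234)=-\frac1{(\delta_{12}-d_{12}-1)(\delta_{14}-d_{14}-1)} .
\end{equation}

The flat-space Veneziano amplitude defines homogeneous polynomials $\mathcal V_n$ of degree $n$,
\begin{equation}
-\frac1{st}\frac{\Gamma(1-\alpha's)\Gamma(1-\alpha't)}{\Gamma(1-\alpha's-\alpha't)}=-\frac1{st}+\sum_{n\geq0}\alpha'^{\,n+2}\,\mathcal V_n(s,t).
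\end{equation}
Expanding around $s=0$, or using the reflection formula at $s=-t$, gives
\begin{equation}\label{forward}
\mathcal V_n(0,t)=\zeta_{n+2}\,t^n,\qquad \mathcal V_n(-t,t)=\big(1+(-1)^n\big)\big(1-2^{-n-1}\big)\zeta_{n+2}\,t^n .
\end{equation}

The conjecture of \cite{GS} states that the colour-ordered correlator at order $\alpha'^{\,n+2}$ is\footnote{As in the Mellin amplitudes of \cite{GS}, $\alpha'$ stands for $4/\sqrt\lambda$, with $\lambda$ the coupling used in \cite{AH,PS}.}
\begin{equation}\label{hyp}
\int_{\text{AdS}\times\text{S}}\Big[\mathcal V_n\big(\tfrac12\nabla_1\!\cdot\!\nabla_2,\tfrac12\nabla_2\!\cdot\!\nabla_3\big)+\text{ambiguities}\Big]G_1G_2G_3G_4 ,
\end{equation}
where $\nabla_i$ acts on $G_i$. We allow an ambiguity to be any vertex with fewer than $2n$ derivatives which is invariant under the connected isometry group. This includes the ambiguities of \cite{GS}. Indeed, two covariantisations of the same flat vertex differ by such terms once we integrate by parts, commute derivatives and use the wave equation.

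\section{The main amplitude at all orders}\label{sec:main}

Since AdS$\times$S is conformally flat, there is a convenient way of ordering the derivatives. For a tangent vector $v$ at $\hat Z$ define
\begin{equation}
\hat Z(v)=\hat Z+v+\tfrac14v^2\,(\hat X,-\hat Y),\qquad \hat Z(v)^2=0 .
\end{equation}
This is a flat chart around $\hat Z$. Viewing the fields as functions of degree $-\Delta$ on the cone, we take as main vertex
\begin{equation}\label{mainvertex}
\mathcal V_n(\hat s,\hat t)\prod_i\phi_i\big(\hat Z(v_i)\big)\Big|_{v_i=0},\qquad
\hat s=\frac{\partial_1\!\cdot\!\partial_2+\partial_3\!\cdot\!\partial_4}4,\quad
\hat t=\frac{\partial_2\!\cdot\!\partial_3+\partial_1\!\cdot\!\partial_4}4,
\end{equation}
with $\partial_i=\partial/\partial v_i$. It is local, invariant and crossing symmetric. A derivative $\partial_v^j$ at $v=0$ equals $\nabla^j$ up to terms of lower order, so the vertex is of the form \eqref{hyp}.

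Introduce Schwinger parameters $t_i$ and set
\begin{equation}
\mathsf x_{ij}=t_it_jX_{ij},\quad \mathsf y_{ij}=t_it_jY_{ij},\quad \mathsf p_i=-2t_i\hat X\cdot X_i,\quad \mathsf q_i=2t_i\hat Y\cdot Y_i .
\end{equation}
Each propagator is then a Gaussian in $v_i$,
\begin{equation}\label{schw}
G_i\big(\hat Z(v_i)\big)=\int_0^\infty\frac{dt_i\,t_i^{\Delta-1}}{\Gamma(\Delta)}\exp\Big[\mathsf q_i-\mathsf p_i+2t_iZ_i\cdot v_i-\tfrac14(\mathsf p_i+\mathsf q_i)v_i^2\Big].
\end{equation}
The tangential parts of the vectors $2t_iZ_i$ have the Gram matrix
\begin{equation}
\mathsf N_{ij}=2(\mathsf y_{ij}-\mathsf x_{ij})+\mathsf p_i\mathsf p_j-\mathsf q_i\mathsf q_j .
\end{equation}
Let $\mathsf R=\mathrm{diag}(\mathsf p_i+\mathsf q_i)$. Let $\sigma$ be the symmetric $4\times4$ matrix whose non-zero entries are $\sigma_{12}=\sigma_{34}=\sigma_s/2$ and $\sigma_{23}=\sigma_{14}=\sigma_t/2$. Acting with $\exp(\sigma_s\hat s+\sigma_t\hat t)$ at $v_i=0$ is a Gaussian average with covariance $\sigma/2$ in each of the $D$ directions. It inserts into the integral the factor
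\begin{equation}\label{genfun}
\mathcal F=\det\big(1+\tfrac14\sigma\mathsf R\big)^{-\Delta-1}\exp\Big(\tfrac14\,\mathrm{tr}\big[(1+\tfrac14\sigma\mathsf R)^{-1}\sigma\,\mathsf N\big]\Big).
\end{equation}
The main amplitude at order $\alpha'^{\,n+2}$ is therefore
\begin{equation}\label{allorders}
\mathcal M_n^{\rm main}(1234)=\mathcal M\Big[\mathcal V_n(\partial_{\sigma_s},\partial_{\sigma_t})\,\mathcal F\big|_{\sigma=0}\Big].
\end{equation}
The Mellin transform of a monomial is given by the rule for decorated diagrams of \cite{AHL,GS}, which we recall in appendix \ref{app:int}:
\begin{equation}\label{rule}
\begin{split}
\mathcal M\Big[\prod_{i<j}\mathsf x_{ij}^{u_{ij}}\mathsf y_{ij}^{\tilde u_{ij}}\prod_i\mathsf p_i^{w_i}\mathsf q_i^{\tilde w_i}\Big]={}&\frac{\Gamma(\Sigma_k+2\Delta-\frac{\theta_1}2+|u|)}{\Gamma(\Sigma_k+\frac{\theta_2}2+1-|\tilde u|)}\prod_{i<j}(\delta_{ij})_{u_{ij}}\,d_{ij}^{\,\underline{\tilde u_{ij}}}\\
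&\times\prod_i(\Delta+k_i+u_i)_{w_i}\,(k_i-\tilde u_i)^{\underline{\tilde w_i}} .
\end{split}
\end{equation}
Here $\Sigma_k=\frac12\sum_ik_i$, $u_i=\sum_{j\neq i}u_{ij}$ and $|u|=\sum_{i<j}u_{ij}$, and likewise for $\tilde u$. An underlined exponent denotes a falling factorial.

For example, in AdS$_5\times$S$^3$, with $\Sigma_p=\Sigma_k+4$, we find $\mathcal M[1]=(\Sigma_p-2)_2$ and
\begin{equation}\label{first}
\mathcal M\big[\tfrac12\mathsf N_{12}\big]=(\Sigma_p-2)_2\Big[(\Sigma_p-3)d_{12}-\Sigma_p\delta_{12}+\tfrac32(p_1+p_2-1)\Big].
\end{equation}
These reproduce the main amplitudes of \cite{GS} at orders $\alpha'^2$ and $\alpha'^3$. At higher orders the two prescriptions differ by a shift of the ambiguities.

The generalised flat-space limit observed in \cite{ADPS,GS} now follows at every order. The pre-amplitude of those papers is obtained by replacing the ratio of $\Gamma$ functions in \eqref{rule} with $\alpha^{|u|}(-\beta)^{|\tilde u|}$. At order $n$ in $\sigma$, the only terms of \eqref{genfun} of degree $n$ in $\mathsf x,\mathsf y$ come from $\exp\sum_{i<j}\sigma_{ij}(\mathsf y_{ij}-\mathsf x_{ij})$. The pre-amplitude is thus $\mathcal V_n(-\alpha\delta_{12}-\beta d_{12},-\alpha\delta_{14}-\beta d_{14})$, up to terms of lower degree in $\delta_{ij},d_{ij}$.

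\section{A Baxter equation for two-particle states}\label{sec:bax}

\subsection{The degenerate states}

We first treat the two particles as distinguishable, and restore colour in section \ref{sec:scft}. A state is a wave function $\Psi(Z_1,Z_2)$ on the cone, of degree $-\Delta$ and solving the conformal wave equation in each argument. We create states by inserting operators at a boundary point $X_0$.

By the Flato-Fronsdal theorem \cite{FF}, the two-particle space is the sum of the conserved-current representations $\mathcal J_n$ of $SO(2,D)$, one for each spin $n\geq0$. The space $\mathcal J_n$ is spanned by the three-point functions
\begin{equation}\label{current}
\Psi=\frac{(Z_1\cdot\mathsf CZ_2)^n}{[(Z_1\cdot Z_0)(Z_2\cdot Z_0)]^{n+\Delta}},\qquad \mathsf C=Z_0\wedge Z_0',\qquad Z_0^2=Z_0\cdot Z_0'=Z_0'^2=0,
\end{equation}
and their derivatives with respect to $Z_0,Z_0'$ at $Z_0=(X_0,0)$. In particular, every $\Psi\in\mathcal J_n$ vanishes to order $n$ at coincident points. We denote its leading Taylor coefficient by $J_\Psi$:
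\begin{equation}\label{Jdef}
\Psi(\hat Z+\epsilon v+\cdots,\hat Z)=\epsilon^nJ_\Psi(\hat Z,v)+O(\epsilon^{n+1}).
\end{equation}

Let $\mathcal E$ be the space of highest-weight $SO(2,\theta_1)\times SO(\theta_2+2)$ primaries of twist $\tau+\theta_2$, spin $l$ and sphere weight $(b+a,a)$, with $a\geq0$.\footnote{The shift of the twist is the one relating long superblocks to blocks of the reduced correlator. When $\theta_1$ or $\theta_2$ equals 2 there are two chiralities, and everything below applies to either.} It is convenient to trade these labels for
\begin{equation}
h_1=\frac{\tau+\theta_2}2+l,\qquad h_2=\frac{\theta_1-\theta_2-\tau}2,\qquad h_3=\frac{b+\theta_2}2+a,\qquad h_4=-\frac b2,
\end{equation}
and to define
\begin{equation}
A(x)=\prod_{i=1}^4(x+h_i)=x^4+e_1x^3+e_2x^2+e_3x+e_4,\qquad e_1=l+a+\Delta .
\end{equation}

The space $\mathcal E$ contains one state for each pair of Kaluza-Klein levels in the rectangle \cite{ADHP,DGS}
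\begin{equation}
x\equiv\frac{\nu_1+\nu_2}2\in I=\{h_3,h_3+1,\dots,-h_2\},\quad
y\equiv\frac{\nu_1-\nu_2}2\in\tilde I=\{h_4,h_4+1,\dots,-h_4\}.
\end{equation}
The boundary value of this state is the three-point structure
\begin{equation}\label{Sxy}
S_{xy}=\frac{(-2X_1\cdot CX_2)^l}{X_{12}^{x+h_2}X_{10}^{h_1+y}X_{20}^{h_1-y}}\;(2Y_1\cdot\tilde CY_2)^a\,Y_{12}^{x-h_3}\,Y_{10}^{y-h_4}\,Y_{20}^{-y-h_4},
\end{equation}
where $C=X_0\wedge X_0'$ and $\tilde C=Y_0\wedge Y_0'$ span totally null planes. We describe a general state by a function $\psi$ on the rectangle,
\begin{equation}\label{psi}
\Psi\big|_{\rm boundary}=\sum_{x\in I,\;y\in\tilde I}\rho(x)\,\tilde\rho(y)\,\psi(x,y)\,S_{xy},
\end{equation}
where
\begin{equation}\label{rho}
\rho(x)=\frac{(-1)^{x+h_2}\,\Gamma(x+h_1)}{(-h_2-x)!\,(x-h_3)!\,\Gamma(x-h_4+1)},\qquad
\tilde\rho(y)=\frac{\Gamma(h_1+y)\Gamma(h_1-y)}{(y-h_4)!\,(-y-h_4)!}.
\end{equation}

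\subsection{Separation of variables}\label{sec:sov}

The subspaces $\mathcal E_n=\mathcal E\cap\mathcal J_n$ are the eigenspaces of the $SO(2,D)$ Casimir. Define
\begin{equation}
(\mathcal LF)(x)=A(x)\big[F(x+1)-F(x)\big]+A(-x)\big[F(x-1)-F(x)\big].
\end{equation}
The coefficients vanish at the appropriate end points, so $\mathcal L$ acts on functions on $I$ and on functions on $\tilde I$. In appendix \ref{app:cas} we show that $\psi\in\mathcal E_n$ if and only if
\begin{equation}\label{casimir}
\mathcal K\psi\equiv\frac{\mathcal L_x-\mathcal L_y}{x^2-y^2}\,\psi=\mu_M\,\psi,\qquad \mu_M=M(M+2e_1-1),\qquad M=n-l-a .
\end{equation}
Equivalently,
\begin{equation}\label{sep}
\mathcal B_x\psi=\mathcal B_y\psi,\qquad \mathcal B\equiv\mathcal L-\mu_Mx^2 .
\end{equation}

Since $h_1>-h_2\geq h_3>-h_4\geq0$, the off-diagonal entries of the tridiagonal matrix $\mathcal B$ are all negative on $I$ and all positive on $\tilde I$. Both matrices therefore have real simple spectrum. It follows that $\mathcal E_n$ has a basis of factorised states, one for each eigenvalue $\kappa$ that the two matrices share.

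We also need a polynomial description. Let $\mathcal P_M$ be the span of $(x^2+y^2)^i(xy)^j$ with $2i+j\leq M$. These are the symmetric polynomials of degree at most $M$ in each variable which are even under $(x,y)\to(-x,-y)$. Let $\mathcal U_M$ be the space of polynomials in one variable of degree at most $M$ and parity $(-1)^M$. Its dimension is
\begin{equation}
m=\lfloor M/2\rfloor+1 .
\end{equation}
The operator $\mathcal L$ preserves parity and satisfies
\begin{equation}\label{raise}
\mathcal L\,x^j=\mu_j\,x^{j+2}+\text{lower powers}.
\end{equation}
For $\psi\in\mathcal P_M$ the numerator in \eqref{casimir} vanishes at $x=\pm y$, and \eqref{raise} shows that $\mathcal K-\mu_M$ maps $\mathcal P_M$ to $\mathcal P_{M-1}$. The $\mu_j$ are distinct, so
\begin{equation}
\mathcal P_M=\mathcal H_M\oplus\mathcal P_{M-1},
\end{equation}
where $\mathcal H_M$ consists of the solutions of \eqref{sep} in $\mathcal P_M$. These have parity $(-1)^M$ in each variable, because the part of opposite parity would lie in $\mathcal H_M\cap\mathcal P_{M-1}$. Taking the coefficient of $x^M$, which we denote by $[x^M]$, gives an isomorphism $\mathcal H_M\to\mathcal U_M$ commuting with $\mathcal B_y$.

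The functions $\nu_1^2$ and $\nu_2^2$ separate the points of the rectangle, so every $\psi$ is the restriction of an element of some $\mathcal P_M$. Hence
\begin{equation}\label{filt}
\mathcal E_n=\mathcal H_M\big|_{I\times\tilde I},\qquad \bigoplus_{n'\leq n}\mathcal E_{n'}=\mathcal P_M\big|_{I\times\tilde I}.
\end{equation}
Every $\kappa$ occurring in $\mathcal E_n$ is thus an eigenvalue of $\mathcal B$ on $\mathcal U_M$. By \eqref{raise} an eigenvector must have degree exactly $M$, so there is a unique monic $Q\in\mathcal U_M$ with
\begin{equation}\label{baxter}
A(x)Q(x+1)+A(-x)Q(x-1)=\big[A(x)+A(-x)+\mu_Mx^2+\kappa\big]Q(x).
\end{equation}
This is the Baxter equation \cite{Baxter} of a closed $sl(2)$ chain with four spins $h_i$ and an even transfer matrix. For AdS$_5\times$S$^3$ it is \eqref{introbax}.

If $b\geq M$ and $I$ has at least $m$ points, restriction to the rectangle is injective on $\mathcal H_M$. There are then exactly $m$ states, and they are $\psi=Q(x)Q(y)$. For smaller rectangles only the values of $\kappa$ shared by the two tridiagonal matrices occur.

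\section{Anomalous dimensions from the effective action}\label{sec:anom}

Put $X_0$ at infinity in the Poincar\'e patch, and the points 3 and 4 at a large distance $\Lambda$. Inside this distance, $G_4(\hat Z)G_3(\hat Z')$ can be expanded in two-particle wave functions $\Psi(\hat Z,\hat Z')$. Evaluated at $Z_1,Z_2$, the same expansion gives the disconnected correlator. The logarithm in a contact diagram comes from the scale-invariant part of the integrand in the region between the two pairs of points. As usual in first-order perturbation theory \cite{FKPS}, the anomalous dimensions are therefore the eigenvalues of the operator $\bg$ on $\mathcal E$ defined by
\begin{equation}\label{gammadef}
(\bg\Psi)(Z_1,Z_2)=-\left[\int_{\text{AdS}\times\text{S}}(\text{vertex})\;G_1\,G_2\,\Psi\right]_{\log\Lambda}.
\end{equation}
Here legs 4 and 3 of the vertex act on the first and second argument of $\Psi$. The coefficient of $\log U$ in the diagram, with $U=X_{12}X_{34}/(X_{13}X_{24})$, is obtained from the disconnected correlator by $\Psi\to\frac12\bg\Psi$. The modes are normalisable, so total derivatives do not contribute to \eqref{gammadef}.

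To state the result, define an average $\langle\cdot\rangle$ by
\begin{equation}\label{avg}
\sum_{x\in I}\rho(x)F(x)=\frac{\Omega}{\Gamma(e_1)}\langle F\rangle,\qquad \Omega=(1-h_2-h_3)_{e_1-1}(1-h_2-h_4)_{e_1-1}.
\end{equation}
The Chu-Vandermonde identity gives $\langle(x+h_1)_j\rangle=(h_1+h_3)_j(h_1+h_4)_j/(e_1)_j$, and in particular $\langle1\rangle=1$. We will establish the following.

\begin{mdframed}
(i) For a vertex with at most $2k$ derivatives, the block of $\bg$ from $\mathcal E_n$ to $\mathcal E_{n'}$ vanishes if $n+n'>2k$.

(ii) For the vertex \eqref{hyp}, with any homogeneous polynomial $\mathcal V_n$ and any ambiguities, the block from $\mathcal E_n$ to itself is diagonal in the factorised basis. Its eigenvalues are
\begin{equation}\label{result}
\gamma=-\mathcal V_n(0,1)\,g_n\,\Omega\,E,\qquad E=(e_1)_M\langle Q\rangle,\qquad
g_n=\frac{2\pi^{\Delta+1}\,n!\,\Gamma(n+\Delta)}{\Gamma(\Delta)^2\,\Gamma(2n+2\Delta)} .
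\end{equation}
\end{mdframed}

The idea is that the spin-$n$ part of $\bg\Psi$ is fixed by a leading coefficient in $x$. This coefficient turns out to be an integral of $J_\Psi$ along a light ray, and the same integral gives the boundary value of $\Psi$.

\subsection{Vertices as differential operators}

Take a term of the vertex with $n_{12}$ derivatives on legs $1,2$ and $n_{34}$ on legs $3,4$. By \eqref{Jdef} it annihilates $\mathcal E_n$ if $n_{34}<n$. In general, integration by parts brings \eqref{gammadef} to the form $\int G_1\mathcal DG_2$, where $\mathcal D$ is a differential operator of order at most $n_{12}$. It transforms like $\Psi$ under isometries, and its coefficients are polynomials in $\hat X$, $\hat Y$ and $1/(\hat X\cdot X_0)$.

The simplest operator of this kind has order $l+a$:
\begin{equation}\label{D0}
\mathcal D_0=\frac{(2\hat Y\cdot Y_0)^b}{(-2\hat X\cdot X_0)^{2h_1}}\,K^l\tilde K^a,\qquad K=(C\hat X)\cdot\partial_{\hat X},\qquad \tilde K=(\tilde C\hat Y)\cdot\partial_{\hat Y}.
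\end{equation}
We claim that any such operator of order at most $l+a+M$ can be written as
\begin{equation}\label{Dgen}
\mathcal D=\sum_{2i+2i'+j+j'\leq M}c_{ii'jj'}\,(\nabla_X^2)^i(\nabla_Y^2)^{i'}\,\ad_X^{\,j}\ad_Y^{\,j'}\,\mathcal D_0,\qquad \ad_{X,Y}=\tfrac12[\nabla_{X,Y}^2,\;\cdot\;].
\end{equation}

To see this, consider the principal symbol $H$ of $\mathcal D$, obtained by replacing $\nabla$ with $v=(v_X,v_Y)$ in the highest derivatives. Multiplied by a high enough power of $\hat X\cdot X_0$, it is a polynomial highest-weight vector of $so(\theta_1+2)\oplus so(\theta_2+2)$. We now use the classical description of such vectors \cite{KV}. Among polynomials in two vectors $\hat Y,v_Y$, the highest-weight vectors of weight $(b+a,a)$ are spanned by scalar products times
\begin{equation}
(v_Y\cdot\tilde C\hat Y)^a\,(v_Y\cdot Y_0)^{j'}(\hat Y\cdot Y_0)^{b-j'},\qquad 0\leq j'\leq b .
\end{equation}
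The same holds for the AdS factor. If $H_0$ is the symbol of $\mathcal D_0$, it follows that $H$ is a combination of
\begin{equation}\label{symbols}
(v_X^2)^i(v_Y^2)^{i'}\left(\frac{v_X\cdot X_0}{\hat X\cdot X_0}\right)^{j}\left(\frac{v_Y\cdot Y_0}{\hat Y\cdot Y_0}\right)^{j'}H_0,\qquad j'\leq b .
\end{equation}
On symbols, $\ad_X$ and $\ad_Y$ act as derivatives along the geodesic flows, which conserve $v_X\cdot C\hat X$ and $v_Y\cdot\tilde C\hat Y$. The corresponding operator in \eqref{Dgen} therefore has the symbol \eqref{symbols} times the non-zero number $(-1)^j(2h_1)_j\,b^{\underline{j'}}$, plus terms with smaller $j+j'$. These operators thus span all possible symbols, and \eqref{Dgen} follows by induction on the order.

In appendix \ref{app:int} we show that
\begin{equation}\label{seed}
\left[\int G_1\mathcal D_0G_2\right]_{\log\Lambda}=\mathcal N\sum_{x,y}\rho(x)\tilde\rho(y)S_{xy},\qquad \mathcal N=(-1)^a\frac{2\pi^{\Delta+1}}{\Gamma(\Delta)^2}\frac{b!}{\Gamma(2h_1)} .
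\end{equation}
In other words, $\mathcal D_0$ produces the constant function $\psi=\mathcal N$. The Laplacians in \eqref{Dgen} can be moved onto the propagators and evaluated with \eqref{lap}. Hence $\mathcal D$ produces
\begin{equation}\label{psiD}
\psi_{\mathcal D}=\mathcal N\sum c_{ii'jj'}\big(\nu_1^2-\tfrac14\theta_1^2\big)^i\big(\tfrac14\theta_2^2-\nu_1^2\big)^{i'}(2xy)^j(-2xy)^{j'}\;\in\;\mathcal P_M ,
\end{equation}
where $\nu_1=x+y$. By \eqref{filt}, an operator of order $n_{12}$ only produces spins $n'\leq n_{12}$. Together with the condition $n\leq n_{34}$, this proves (i).

We also record the leading coefficient of \eqref{psiD},
\begin{equation}\label{lead}
[x^M]\psi_{\mathcal D}=\mathcal Nf(y),\qquad f(y)=\sum_{2i+2i'+j+j'=M}c_{ii'jj'}\,(-1)^{i'+j'}(2y)^{j+j'} .
\end{equation}

\subsection{A light-ray identity}

Choose boundary points with $X_{12}=Y_{12}=1$. They are joined by the complex null geodesic
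\begin{equation}
\hat Z(\lambda)=e^{\lambda}Z_1+e^{-\lambda}Z_2,\qquad v=\partial_\lambda\hat Z,\qquad v_X^2=-v_Y^2=1 .
\end{equation}
For such points $S_{xy}$ does not depend on $x$. We call it $S_y$, and note that the $S_y$ are linearly independent. We will use
\begin{equation}\label{beta}
\int_{-\infty}^\infty\frac{d\lambda\;e^{2y\lambda}}{(e^\lambda u_1+e^{-\lambda}u_2)^{2h}}=\frac{\Gamma(h+y)\Gamma(h-y)}{2\,\Gamma(2h)}\,u_1^{-h-y}u_2^{-h+y}.
\end{equation}

First we integrate the symbol of \eqref{Dgen} along the geodesic, where
\begin{equation}
H_0=(2X_1\cdot CX_2)^l(2Y_1\cdot\tilde CY_2)^a\,\big(e^\lambda X_{10}+e^{-\lambda}X_{20}\big)^{-2h_1}\big(e^\lambda Y_{10}+e^{-\lambda}Y_{20}\big)^b .
\end{equation}
The operations $\ad_X$ and $\ad_Y$ differentiate the last two factors with respect to $\lambda$. Expand the last factor in powers $e^{2y\lambda}$ with $y\in\tilde I$. Then $\ad_Y$ gives $2y$, while $\ad_X$ gives $-2y$ after integration by parts. Since $j+j'$ has the parity of $M$, we find
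\begin{equation}\label{ray1}
\int d\lambda\,H=(-1)^{l+M}\frac{b!}{2\,\Gamma(2h_1)}\sum_{y\in\tilde I}\tilde\rho(y)\,f(y)\,S_y,
\end{equation}
with the same function $f$ as in \eqref{lead}.

Next we integrate $J_\Psi$. For the states \eqref{current}, $J_\Psi=(2Z_1\cdot\mathsf CZ_2)^n(\hat Z\cdot Z_0)^{-2n-2\Delta}$ on the geodesic, so \eqref{beta} gives
\begin{equation}\label{ray2}
\int d\lambda\,J_\Psi=\frac{2^n\,\Gamma(n+\Delta)^2}{2\,\Gamma(2n+2\Delta)}\,\Psi(Z_1,Z_2).
\end{equation}
Differentiating with respect to $Z_0,Z_0'$ extends this to all of $\mathcal J_n$. This is the standard light-cone OPE \cite{FGG}, here used on a light ray which crosses the bulk.\footnote{The AdS part of \eqref{ray1} is the integral familiar from geodesic Witten diagrams \cite{HKPS}.}

Now let $\Psi\in\mathcal E_n$ and consider the vertex \eqref{hyp}. A term contributes to the block from $\mathcal E_n$ to itself only if $n_{12}\geq n$ and $n_{34}\geq n$. This excludes the ambiguities and every monomial containing $\nabla_1\cdot\nabla_2$. We are left with $\mathcal V_n(0,1)$ times $(\frac12\nabla_2\cdot\nabla_3)^n$. For the latter vertex \eqref{Jdef} gives
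\begin{equation}
H=\big(-\tfrac12\big)^n\,n!\,J_\Psi .
\end{equation}
We insert \eqref{psi} into \eqref{ray2} and compare the coefficient of $S_y$ with \eqref{ray1}. Using \eqref{lead}, \eqref{avg} and $e_1+M=n+\Delta$, we obtain
\begin{equation}\label{key}
[x^M]\psi_{\mathcal D}=g_n\,\Gamma(n+\Delta)\sum_{x\in I}\rho(x)\psi(x,y)=g_n\,\Omega\,(e_1)_M\,\langle\psi(\cdot,y)\rangle,\qquad y\in\tilde I .
\end{equation}

\subsection{Diagonalisation}

Consider the linear functionals $F\mapsto[x^M]\mathcal B^jF$ on $\mathcal U_M$, with $0\leq j<m$. By \eqref{raise}, the $j$-th functional vanishes on $x^{M-2i}$ for $i>j$ and is non-zero for $i=j$. They therefore form a basis of the dual space. In particular there is a unique polynomial $E(\kappa)$ of degree less than $m$ such that
\begin{equation}\label{Edef}
(e_1)_M\langle F\rangle=[x^M]\,E(\mathcal B)F\qquad\text{for all }F\in\mathcal U_M .
\end{equation}
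Taking $F=Q$ shows that $E(\kappa)=(e_1)_M\langle Q\rangle$ on solutions of \eqref{baxter}.

Represent $\psi$ by an element of $\mathcal H_M$. Let $\chi\in\mathcal H_M$ be the $\mathcal H_M$ component of $\psi_{\mathcal D}$ minus $g_n\Omega\,E(\mathcal B_x)\psi$. By \eqref{key} and \eqref{Edef}, $[x^M]\chi$ vanishes on $\tilde I$. Since $\mathcal B_y$ acts within $\tilde I$, so does
\begin{equation}
[x^M]\mathcal B_x^{\,j}\chi=\mathcal B_y^{\,j}\,[x^M]\chi
\end{equation}
for every $j$. These functionals form a basis, so $\chi(\cdot,y)=0$ for all $y\in\tilde I$, and $\chi$ represents the zero state. We conclude that
\begin{equation}
\bg\big|_{\mathcal E_n\to\mathcal E_n}=-\mathcal V_n(0,1)\,g_n\,\Omega\,E(\mathcal B).
\end{equation}
This proves (ii) for rectangles of any size. The characteristic polynomial of the level splitting is
\begin{equation}\label{charpol}
\mathcal R_M(z)=\det\nolimits_{\,\mathcal U_M}\big(z-E(\mathcal B)\big).
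\end{equation}
For small rectangles one keeps the roots selected at the end of section \ref{sec:sov}.

\subsection{Back to the SCFT}\label{sec:scft}

In the SCFT the anomalous dimensions are the eigenvalues of $\mathbf M\mathbf L^{-1}$. Here $\mathbf M$ contains the block coefficients of the $\log U$ term, and the diagonal matrix $\mathbf L$ those of the long part of the disconnected correlator \cite{DGS}. By \eqref{hyp}, $\mathbf M$ is the same as in the scalar theory. It remains to compare $\mathbf L$.

In the scalar theory the entries of $\mathbf L$ are the inverse squared norms of the states $S_{xy}$. The Casimir is self-adjoint and connects all points of the rectangle. The squared norm of $\psi$ must therefore be proportional to $\sum(x^2-y^2)\varpi(x)\tilde\varpi(y)|\psi|^2$, where both weights obey $\varpi(x+1)/\varpi(x)=A(x)/A(-x-1)$. Solving this recursion gives
\begin{equation}\label{L}
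\begin{split}
\mathbf L\propto\frac{\rho^2\tilde\rho^2}{(x^2-y^2)\,\varpi\tilde\varpi}\propto{}&\frac1{x^2-y^2}\prod_{h=h_1,\,1-h_2}\frac{\Gamma(h+x)\Gamma(h+y)\Gamma(h-y)}{\Gamma(h-x)}\\
&\times\prod_{h=h_3,\,1-h_4}\frac1{\Gamma(x+h)\Gamma(x+1-h)\Gamma(h+y)\Gamma(h-y)} .
\end{split}
\end{equation}
With $x=\frac{p_1+p_2}2-1$ and $y=\frac{p_1-p_2}2$, this is exactly the charge dependence of the SCFT coefficients in equations (33)--(36) of \cite{DGS}. Their labels are $(h,\bar h,j,\bar j)=(h_1,1-h_2,1-h_3,h_4)$. The same holds for AdS$_5\times$S$^5$, with the shift of the charges given there. The two mixing matrices thus differ by an $\alpha'$-independent scalar, which cancels in $\eta/\eta_{\rm YM}$.

The $\log U$ term of \eqref{YM} is a sum of the $8d$ blocks of the multiplets $\mathcal J_n$, with anomalous dimensions proportional to $1/(n+1)_4$ \cite{DGS,HWYZ}. We fix the constant from the lowest state, which has $n=0$. The double pole of \eqref{mellin} at $\delta_{12}=0$ and Barnes' first lemma give
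\begin{equation}
\tfrac12\gamma_{\rm YM}\big|_{n=0}=-\frac{\pi^4}{16}\int\frac{d\delta}{2\pi i}\,\Gamma(\delta)\Gamma(\delta-1)\Gamma(3-\delta)^2=-\frac{\pi^4}{96},
\qquad\text{so}\qquad \gamma_{\rm YM}=-\frac{\pi^4}{2\,(n+1)_4}.
\end{equation}

These eigenvalues are distinct for different $n$, and we can apply degenerate perturbation theory in $\alpha'$. By (i), the diagonal block on $\mathcal E_n$ is first corrected at order $\alpha'^{\,n+2}$. The blocks connecting $\mathcal E_n$ to other spins are $O(\alpha'^{\,2+n/2})$, so they affect the eigenvalues only at $O(\alpha'^{\,n+4})$. The leading correction is therefore given by \eqref{result}.

Finally we restore colour. Exchanging the particles acts on $\mathcal J_n$ as $(-1)^n$, so symmetric flavour channels contain even $n$ and antisymmetric ones odd $n$. Let $\chi_1$ and $\chi_2$ be the values of the traces $\mathrm{Tr}(1234)$ and $\mathrm{Tr}(1324)$ in a given channel \cite{PS}. The orderings $(1234)$ and $(1243)$ contribute equally. The three field-theory orderings sum to zero, so the field-theory term has weight $2(\chi_1-\chi_2)$. By \eqref{forward}, the string correction has weight $2\zeta_{n+2}[\chi_1+(1-2^{-n-1})\chi_2]$. The ratio of the two weights is $\mathsf c\,\zeta_{n+2}$, with
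\begin{equation}\label{colour}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&\mathbf 1&\mathbf{35_v}&\mathbf{35_{c,s}}&\mathbf{300}&\mathbf{28}\\\hline
(\chi_1,\chi_2)&(\frac72,\frac12)&(\frac32,\frac12)&(0,-1)&(0,\frac12)&(\frac32,0)\\
\mathsf c&\frac13(4-2^{-n-2})&2-2^{-n-2}&2^{-n-1}-1&2^{-n-1}-1&1
\end{array}
\end{equation}
All three traces vanish in the $\mathbf{350}$, which has no tree-level anomalous dimension. In the other channels we obtain
\begin{equation}\label{final}
\frac\eta{\eta_{\rm YM}}=1+\mathsf c\,\zeta_{n+2}\,\alpha'^{\,n+2}\,\frac{(n+2)!\,(n+4)!}{(2n+5)!}\,\Omega\,E+O(\alpha'^{\,n+3}),
\end{equation}
with $\Omega=\big(\frac{\tau-b}2-a-1\big)_{l+a+2}\big(\frac{\tau+b}2\big)_{l+a+2}$. By \eqref{avg} this is the formula \eqref{intromain}.

\section{Explicit results}\label{sec:expl}

Following \cite{ADPS}, we introduce
\begin{equation}
\T=-h_1h_2,\qquad \B=-h_3h_4,\qquad \hat l=l+\tfrac12\theta_1,\qquad \hat a=a+\tfrac12\theta_2,
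\end{equation}
so that
\begin{equation}
e_1=\hat l+\hat a,\qquad e_2=\hat l\hat a-\T-\B,\qquad e_3=-\hat a\T-\hat l\B,\qquad e_4=\T\B .
\end{equation}
The weight \eqref{rho} obeys $(x+h_1)(x+h_2)\rho(x)=(x+1-h_3)(x+1-h_4)\rho(x+1)$. Hence
\begin{equation}\label{rec}
\big\langle(x^2+\hat lx-\T)\,F(x+1)\big\rangle=\big\langle(x^2-\hat ax-\B)\,F(x)\big\rangle .
\end{equation}
This determines the moments $r_j=(e_1)_j\langle x^j\rangle$ recursively:
\begin{equation}
\begin{split}
r_1&=\T-\B,\qquad r_2=r_1^2+\hat a\T+\hat l\B,\qquad r_3=(r_1-\hat l+\hat a)\,r_2+(e_1+1)(\T^2-\B^2),\\
r_4&=\big(r_1-\tfrac32\hat l+\tfrac32\hat a\big)r_3+\tfrac12(e_1+2)\big[(3\T+3\B-e_1)\,r_2+(e_1+1)\,r_1^2\big].
\end{split}
\end{equation}

\subsection{The cases $M\leq4$}

Each value of $M$ contributes at all orders $\alpha'^{\,n+2}$ with $n\geq M$. For $M=0$ and $M=1$ there is no degeneracy, and $E=1$ and $E=\T-\B$ respectively.

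For $M=2$ we write $Q=x^2-\xi$, and \eqref{baxter} gives
\begin{equation}\label{M2}
(2e_1+1)\xi^2+(e_2+2e_3)\xi+e_4=0,\qquad E=r_2-(e_1)_2\,\xi .
\end{equation}
For $M=3$ we write $Q=x^3-\xi x$ and find
\begin{equation}
(2e_1+3)\xi^2+(e_1+3e_2+2e_3)\xi+e_3+3e_4=0,\qquad E=r_3-(e_1+1)_2\,\xi\,r_1 .
\end{equation}
Threefold degeneracy first occurs at $M=4$. With $Q=x^4-\xi x^2+\xi'$ we get
\begin{equation}
\begin{split}
2(2e_1+3)\,\xi'&=(2e_1+5)\xi^2+(1+4e_1+5e_2+2e_3)\xi+e_2+4e_3+6e_4,\\
e_4(1-\xi)&=\big[(2e_1+5)\xi+1+4e_1+6e_2+4e_3\big]\xi',\\
E&=r_4-(e_1+2)_2\,\xi\,r_2+(e_1)_4\,\xi' .
\end{split}
\end{equation}
The first two lines combine into a cubic equation for $\xi$.

We can check these results in two independent ways. First, in AdS$_5\times$S$^5$ with $M=2$ we have $e_1=n+2$. Eliminating $\xi$ from \eqref{M2} in favour of $\tilde\eta=-E$ gives
\begin{equation}
\begin{split}
(\tilde\eta+r_2)^2&-\frac{(n+2)(n+3)}{2n+5}\big[(2l+5)\B+(2a+5)\T-(a+2)(l+2)\big](\tilde\eta+r_2)\\
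&+\frac{(n+2)^2(n+3)^2}{2n+5}\,\B\T=0 .
\end{split}
\end{equation}
This agrees term by term with equation (1.10) of \cite{ADPS}, which was extracted from bootstrapped amplitudes.

Second, we can test the normalisation in AdS$_5\times$S$^3$. For $\tau=5$, $b=1$, $l=a=0$ and $n=1$ we have $\Omega=24$ and $E=\frac92$, so the correction in \eqref{final} is $\frac{108}7\zeta_3\alpha'^3$. This state is isolated by the leading logarithm of the difference between the correlators with charges $2332$ and $2323$. Applying Barnes' lemma at $\delta_{12}=0$, the field-theory amplitude \eqref{YM} contributes $\frac3{10}-\frac15$. The $t$-channel version of \eqref{first} contributes $-\frac{162}{35}+\frac{216}{35}$, while the $s$-channel term and the ambiguity cancel in the difference. The ratio is again $\frac{108}7$.

\subsection{General properties of the level splitting}

The matrix $\mathcal B$, the moments and the coefficients of $E(\kappa)$ are polynomial in $\T,\B$ and rational in $\hat l,\hat a$. The same is therefore true of the coefficients of \eqref{charpol}. In particular, the background enters the characteristic polynomial only through these four variables.

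Under the exchange $(\T,\hat l)\leftrightarrow(\B,\hat a)$ the Baxter equation is invariant. The recursion \eqref{rec} is mapped to itself if we also send $x\to-x$, so $\langle x^j\rangle\to(-1)^j\langle x^j\rangle$. Hence $E\to(-1)^ME$. This proves the AdS$\leftrightarrow$S symmetry of \cite{ADPS} for every degree.

Finally, let us show that the degeneracy is lifted completely. Fix $n,l,a,b$ and let $\T\to\infty$. On $\mathcal U_M$ the matrix $-\mathcal B/\T$ tends to a triangular one, with the distinct eigenvalues $j(j+2\hat a-1)$ for $j=M,M-2,\dots$. Thus $\kappa=-j(j+2\hat a-1)\T+O(1)$. Solving \eqref{baxter} from the top power downwards shows that the coefficient of $x^{M-2i}$ in $Q$ is $O(\T^i)$, and that
\begin{equation}
[x^{M-2}]\,Q=-\frac{(M-j)(M+j+2\hat a-1)}{\mu_M-\mu_{M-2}}\,\T+O(1).
\end{equation}
From \eqref{rec} we have $r_i=\T^i+O(\T^{i-1})$, and so
\begin{equation}
E=r_M-\frac{(n+\Delta-2)_2}{2(2n+2\Delta-3)}\,(M-j)(M+j+2\hat a-1)\,\T^{M-1}+O(\T^{M-2}).
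\end{equation}
These $m$ values are distinct. The discriminant of \eqref{charpol} is therefore a non-zero polynomial in $\T$. For all but finitely many twists the leading string correction separates all the states, and the factorised states of section \ref{sec:sov} are the limits of the true eigenstates as $\alpha'\to0$.

\section{Outlook and conclusions}\label{sec:conc}

We have extended the effective action computation of \cite{GS} to all orders in $\alpha'$. The main amplitude for arbitrary charges is generated by \eqref{genfun}. The leading string correction to each double-trace anomalous dimension does not depend on the ambiguities, and is given by \eqref{final} in terms of the Baxter equation \eqref{baxter}. The same equation governs AdS$_5\times$S$^5$.

Several questions remain open.
\begin{itemize}
\item We have not excluded accidental coincidences among the roots of \eqref{charpol} at small twist. It would be enough to show that $E(\kappa)$ is monotonic on the physical values of $\kappa$.
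\item At relative order $\alpha'$, equation \eqref{final} becomes sensitive to the ambiguities. Combining \eqref{psiD} with the curvature correction of \cite{Wang} may give access to this next term.
\item The separation constant $\kappa$ defines an operator which commutes with the leading string correction on every $\mathcal E_n$. It would be interesting to identify it in terms of the generators of the hidden conformal algebra, and to see whether the spin chain has a counterpart for states with more particles.
\end{itemize}

\appendix

\section{The hidden Casimir}\label{app:cas}

Let $L_{MN}=Z_M\partial_N-Z_N\partial_M$, and consider $\mathcal C=-\frac12L^{(1)}_{MN}L^{(2)MN}$. This is half the difference between the two-particle Casimir and the sum of the one-particle Casimirs. The Casimir of $SO(2,D)$ at dimension $\Delta_0$ and spin $n$ is $\Delta_0(\Delta_0-D)+n(n+D-2)$. On $\mathcal J_n$, where $\Delta_0=2\Delta+n$, we get
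\begin{equation}\label{Cn}
\mathcal C=(n+\Delta)(n+\Delta-1)+\Delta .
\end{equation}
Split the indices into AdS indices $A$ and sphere indices $I$. The pure AdS and pure sphere terms are evaluated in the same way. On the component $S_{xy}$ this gives
\begin{equation}\label{Csplit}
\mathcal C=\sum_ih_i^2-l-a-2(x^2+y^2)-L^{(1)}_{AI}L^{(2)AI}.
\end{equation}

To act with $L_{AI}$ on boundary values we use the operator \cite{BT}
\begin{equation}
\mathsf D_I=\big(\tfrac12\theta_2+Y\cdot\partial_Y\big)\partial_I-\tfrac12Y_I\partial_Y^2,
\end{equation}
which is intrinsic to the cone $Y^2=0$, and its analogue $\mathsf D_A$ for $X$. On functions of total degree $-\Delta$ we have $\nu\equiv\frac12\theta_2+Y\cdot\partial_Y=-\frac12\theta_1-X\cdot\partial_X$. The wave equation $(\partial_X^2+\partial_Y^2)\phi=0$ then implies
\begin{equation}
\nu\,L_{AI}=X_A\mathsf D_I+Y_I\mathsf D_A .
\end{equation}
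Consequently
\begin{equation}\label{four}
\begin{split}
\nu_1\nu_2\,L^{(1)}_{AI}L^{(2)AI}={}&(X_1\cdot X_2)(\mathsf D_{Y_1}\cdot\mathsf D_{Y_2})+(Y_1\cdot Y_2)(\mathsf D_{X_1}\cdot\mathsf D_{X_2})\\
&+(X_1\cdot\mathsf D_{X_2})(Y_2\cdot\mathsf D_{Y_1})+(X_2\cdot\mathsf D_{X_1})(Y_1\cdot\mathsf D_{Y_2}).
\end{split}
\end{equation}

Let $s_{ijk}=(Y_1\cdot\tilde CY_2)^a(Y_1\cdot Y_2)^i(Y_1\cdot Y_0)^j(Y_2\cdot Y_0)^k$ and $\hat a=a+\frac12\theta_2$. Using $\tilde C^2=0$ and $\tilde CY_0=0$, we find
\begin{equation}\label{D1}
\mathsf D_{Y_1}s_{ijk}=(\hat a+i+j-1)\Big[i\,Y_2s_{i-1,j,k}+j\,Y_0s_{i,j-1,k}+a\,\frac{\tilde CY_2\,s_{ijk}}{Y_1\cdot\tilde CY_2}\Big]-ij\,Y_1s_{i-1,j-1,k+1}.
\end{equation}
Contracting with $Y_2$ gives
\begin{equation}\label{ws1}
Y_2\cdot\mathsf D_{Y_1}\,s_{ijk}=j(j+\hat a-1)\,s_{i,j-1,k+1}.
\end{equation}
Contracting instead with $\mathsf D_{Y_2}$, the four vector structures in \eqref{D1} become $s_{i-1,j,k}$ times, respectively,
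\begin{equation}
(\hat a+i+k)(\theta_2+a+i+k-1),\qquad i(\hat a+i-1),\qquad i(\hat a+i+k),\qquad (k+1)(\hat a+k).
\end{equation}
The sum factorises:
\begin{equation}\label{ws2}
\mathsf D_{Y_1}\cdot\mathsf D_{Y_2}\,s_{ijk}=i(i+\hat a-1)(i+j+k+\hat a)(i+j+k+2\hat a-1)\,s_{i-1,j,k}.
\end{equation}

For the sphere factor of \eqref{Sxy} we set $(i,j,k)=(x-h_3,y-h_4,-y-h_4)$ and $\hat a=h_3+h_4$. For the AdS factor, \eqref{ws1} and \eqref{ws2} hold with $(i,j,k)=(-x-h_2,-y-h_1,y-h_1)$ and $\hat a$ replaced by $h_1+h_2$. The relative sign in the definitions of $X_{12}$ and $Y_{12}$ gives a minus sign for shifts in $x$. The operator \eqref{four} thus maps $S_{xy}$ to
\begin{equation}
\begin{split}
&-(x-h_3)(x-h_4)(x+h_3-1)(x+h_4-1)\,S_{x-1,y}\\
&-(x+h_1)(x+h_2)(x-h_1+1)(x-h_2+1)\,S_{x+1,y}\\
&+(y-h_1)(y-h_4)(y+h_2-1)(y+h_3-1)\,S_{x,y-1}\\
&+(y+h_1)(y+h_4)(y-h_2+1)(y-h_3+1)\,S_{x,y+1}.
\end{split}
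\end{equation}
We pass to $\psi$ by means of
\begin{equation}
\frac{\rho(x+1)}{\rho(x)}=\frac{(x+h_1)(x+h_2)}{(x+1-h_3)(x+1-h_4)},\qquad
\frac{\tilde\rho(y+1)}{\tilde\rho(y)}=\frac{(y+h_1)(y+h_4)}{(y+1-h_1)(y+1-h_4)} .
\end{equation}
The coefficient of $\psi(x\pm1,y)$ becomes $-A(\pm x)$, and that of $\psi(x,y\pm1)$ becomes $A(\pm y)$. Since $\nu_1\nu_2=x^2-y^2$ and $A(x)+A(-x)=2(x^4+e_2x^2+e_4)$, we obtain
\begin{equation}
-L^{(1)}_{AI}L^{(2)AI}=\mathcal K+2(x^2+y^2)+2e_2 .
\end{equation}
Inserting this into \eqref{Csplit} gives $\mathcal C=\mathcal K+e_1(e_1-1)+\Delta$. Comparison with \eqref{Cn}, where $n+\Delta=e_1+M$, yields \eqref{casimir}.

\section{Bulk integrals}\label{app:int}

We use the standard integrals \cite{Pen,AHL}
\begin{align}
\int_{\rm AdS}\prod_i\frac{\Gamma(\Delta_i)}{(-2\hat X\cdot X_i)^{\Delta_i}}&=\frac{\pi^{\theta_1/2}}2\,\Gamma\Big(\tfrac12\textstyle\sum_i\Delta_i-\tfrac12\theta_1\Big)\displaystyle\int[d\delta]\prod_{i<j}\frac{\Gamma(\delta_{ij})}{X_{ij}^{\delta_{ij}}},\label{intA}\\
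\int_{\rm S}\prod_i\frac{(2\hat Y\cdot Y_i)^{k_i}}{k_i!}&=\frac{2\pi^{\theta_2/2+1}}{\Gamma\big(\frac12\sum_ik_i+\frac12\theta_2+1\big)}\sum_{\{d_{ij}\}}\prod_{i<j}\frac{Y_{ij}^{d_{ij}}}{d_{ij}!},\label{intS}
\end{align}
with $\sum_{j\neq i}\delta_{ij}=\Delta_i$ and $\sum_{j\neq i}d_{ij}=k_i$. For three points the constraints fix all $\delta_{ij}$ and $d_{ij}$.

To obtain \eqref{rule}, expand $e^{\mathsf q_i}$ in \eqref{schw} and select degree $k_i$ in $Y_i$. This leaves $\mathsf q_i^{k_i-\tilde u_i}/(k_i-\tilde u_i-\tilde w_i)!$. The $t_i$ integral then gives $\Gamma(\Delta+k_i+u_i+w_i)(-2\hat X\cdot X_i)^{-\Delta-k_i-u_i}$. We apply \eqref{intA} and \eqref{intS}, and absorb the explicit powers of $X_{ij}$ and $Y_{ij}$ by shifting $\delta_{ij}\to\delta_{ij}+u_{ij}$ and $d_{ij}\to d_{ij}-\tilde u_{ij}$.

To obtain \eqref{seed}, replace the exponent $2h_1$ in \eqref{D0} by $2h_1-2\varepsilon$. This turns $\log\Lambda$ into the pole $1/(2\varepsilon)$. Without the factors $K^l\tilde K^a$, equations \eqref{prop}, \eqref{intA} and \eqref{intS} give
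\begin{equation}
\frac{\pi^{\Delta+1}\,b!}{\Gamma(\Delta)^2\,\Gamma(2h_1)}\sum_{x,y}\frac{\Gamma(x+h_1)\,\Gamma(x+h_2-l+\varepsilon)}{\Gamma(x-h_4+1)\,(x-h_3+a)!}\,\tilde\rho(y)\,
\frac{Y_{12}^{x-h_3+a}\,Y_{10}^{y-h_4}\,Y_{20}^{-y-h_4}}{X_{12}^{x+h_2-l+\varepsilon}X_{10}^{h_1+y}X_{20}^{h_1-y}},
\end{equation}
where we have dropped $\varepsilon$ in some factors that are regular at $\varepsilon=0$.

The Killing vectors $K$ and $\tilde K$ act on $G_2$ as $-(CX_2)\cdot\partial_{X_2}$ and $-(\tilde CY_2)\cdot\partial_{Y_2}$, and can be taken outside the integral. There they act only on $X_{12}$ and $Y_{12}$. They remove the shifts by $l$ and $a$ and produce the factor $(-1)^a(-2X_1\cdot CX_2)^l(2Y_1\cdot\tilde CY_2)^a$. Finally, $\Gamma(x+h_2+\varepsilon)$ has a pole for $x\leq-h_2$, with residue $(-1)^{x+h_2}/(-h_2-x)!$. Twice the residue of the whole expression is \eqref{seed}.

\end{document}
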